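# Where the infinite red-shift surfaces of stationary Einstein-Maxwell fields meet singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The infinite red-shift surface reaches the ring singularity of the Kerr solution but not that of the Kerr-Newman solution. The corresponding local question is settled here for every stationary, axially-symmetric Einstein-Maxwell field with analytic Ernst potentials. Off the axis, a point of infinite red-shift is regular, or lies on a singular "fold" inside an ergoregion, or lies on an isolated singular ring. Finitely many Taylor coefficients decide which. At a distance $r$ from such a ring, $-g_{tt}\sim r^{2n}$ and $g_{\rho\rho}\sim r^{2k(2n-2k-1)}$ with integers $1\le k<n$, and every such pair occurs. The singular "ergocircles" whose existence was left open by Chruściel and Szybka therefore exist. On the other hand, a surface across which the Killing vector changes character never meets a singularity where the potentials are analytic.

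**Introduction**

Marsh [1] showed that charge detaches the infinite red-shift surface of the Kerr solution from the ring singularity. The same effect had been seen in a charged Tomimatsu-Sato solution by Manko, Manko and Sanabria-Gómez [2]. These results concern particular metrics, and one may ask what the field equations allow in general.

Stationary, axially-symmetric fields are built from the two Ernst potentials [3], by equations that degenerate exactly where the red-shift is infinite. In vacuum, Chruściel, Greuel, Meinel and Szybka [4] proved that a smooth potential nevertheless gives a smooth metric there, provided $g_{tt}$ vanishes to finite order. Chruściel and Szybka [5] extended this to charged fields in which the electromagnetic potential contributes to $g_{tt}$ only at subleading order (see also [6]). In the other cases they found Taylor polynomials that solve the equations to leading order and would give singular circles. They left open whether any true solution is singular in this way. To my knowledge this has remained the state of the problem.

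In what follows the classification is stated and compared with the Kerr and Kerr-Newman solutions. It is then proved by factoring $g_{tt}$ in complex coordinates and studying each factor, in the spirit of Painlevé analysis [7]. The construction of the singular solutions comes last. Two auxiliary calculations and the extension to smooth potentials are given in the Appendix.

**The infinite red-shift surfaces and the singularities**

In Weyl coordinates the metric is

$$ds^2=f^{-1}\left[h(d\rho^2+dz^2)+\rho^2d\phi^2\right]-f(dt+\omega\,d\phi)^2. \tag{1}$$

The Ernst potentials $E,\Phi$ satisfy [3, 8]

$$f\Delta E=\theta\cdot\nabla E,\quad f\Delta\Phi=\theta\cdot\nabla\Phi,\qquad f=\mathrm{Re}\,E+|\Phi|^2,\quad \theta=dE+2\bar\Phi\,d\Phi, \tag{2}$$

where $\Delta=\partial_\rho^2+\rho^{-1}\partial_\rho+\partial_z^2$. The red-shift is infinite where $f=0$. The pair $(\bar E,\bar\Phi)$ is also a solution, to be called the mirror solution.

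Fix a point $(\rho_0,z_0)$ with $\rho_0>0$ as origin, and put

$$u=\rho-\rho_0+i(z-z_0),\qquad v=\bar u,\qquad r=|u|.$$

A *unit* is an analytic function that does not vanish at the origin. If $f(0)=0$, a gauge transformation gives $E(0)=\Phi(0)=0$, and this will be assumed.

**Theorem.** *Let $E,\Phi$ be a real-analytic solution of Eqs. (2) for which $f$ has a zero of order $d$, $1\le d<\infty$, at the origin. Exactly one of the following holds nearby.*

*(a) Regular point. With suitable constants of integration, the metric and the Maxwell field extend analytically across $f=0$, with Lorentzian signature.*

*(b) Fold. Here $f=-g^2$ and $h=g^4\times$unit, where $g$ is real and analytic with leading Taylor polynomial $\mathrm{Re}(cu^{d/2})$. The invariant $R_{ab}R^{ab}$ diverges everywhere on $g=0$.*

*(c) Singular ring. Here $d=2n$ and, after passing to the mirror solution if necessary,*

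$$f=r^{2n}F,\qquad \Phi=u^nU,\qquad h/f=r^{2N}\times\text{unit}, \tag{3}$$

*where $F,U$ are units, $F(0)=|U(0)|^2$, and*

$$N=-4n\rho_0\frac{U_v(0)}{U(0)}=k(2n-2k-1)\quad\text{for an integer } 1\le k\le n-1. \tag{4}$$

*The invariant $R_{ab}R^{ab}$ diverges like $r^{-4N-2}$.*

*Case (a) holds if and only if the Taylor polynomial of $\Phi$ of degree $d$ depends on $u$ alone or on $v$ alone. Folds exist, and singular rings exist for every pair $(n,k)$ in Eq. (4).*

In [5], section 5.3.1, the coefficient $U_v(0)$ is unrestricted at leading order. Equation (4) shows that exactly $n-1$ non-zero values of $U_v(0)/U(0)$ belong to true solutions.

To compare with [1], allow poles. Suppose that $E=Z_1/Z_0$ and $\Phi=Z_2/Z_0$, where the $Z_i$ are analytic and have no common zero. Then

$$f=\frac{\mathrm{Re}(Z_1\bar Z_0)+|Z_2|^2}{|Z_0|^2}.$$

At a point with $Z_0=0\ne Z_2$, $f$ tends to $+\infty$. At a singular point with $Z_0\neq0$, the Theorem shows that $f$ does not change sign. Hence, *off the axis, a surface across which $f$ changes sign can meet a singularity only at a pole of $E$ at which $\Phi/E\to0$.*

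For the Kerr-Newman solution with mass $m$, rotation parameter $a$ and charge $e$, one has $(Z_0,Z_1,Z_2)=(Z_0,Z_0-2m,e)$, where $Z_0$ vanishes on the ring. The ring lies at $\rho=(a^2+e^2)^{1/2}$, and $\Phi/E\to-e/2m$ there. The separation found in [1] is thus a special case. Case (c) shows the limit of that phenomenon: in a charged field the singular ring can itself be the locus of infinite red-shift.

**The field equations**

Let $\kappa=1/(4\rho)$, so that $\kappa_u=\kappa_v=-2\kappa^2$, and define

$$p=\Phi_u,\quad q=\Phi_v,\quad \alpha=\frac{\theta_u}{2f}-\kappa,\quad \beta=\frac{\theta_v}{2f}-\kappa,\quad s=\frac{p\bar p}{f},\quad \sigma=\frac{q\bar q}{f}.$$

Conjugation exchanges $u$ and $v$; thus $\bar p=\bar\Phi_v$ and $\bar q=\bar\Phi_u$. Equations (2) say that $E$ and $\Phi$ both solve $Y_{uv}=\alpha Y_v+\beta Y_u$. They are equivalent to

$$f_u/f=\alpha+\bar\beta+2\kappa,\qquad f_v/f=\bar\alpha+\beta+2\kappa, \tag{5}$$

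$$p_v=q_u=\alpha q+\beta p,\qquad \bar q_v=\bar p_u=\bar\beta\bar p+\bar\alpha\bar q, \tag{6}$$

$$\alpha_v=\alpha(\beta-\bar\alpha)-\kappa(\alpha+\bar\alpha)+s,\qquad \bar\alpha_u=\bar\alpha(\bar\beta-\alpha)-\kappa(\alpha+\bar\alpha)+s, \tag{7}$$

$$\beta_u=\beta(\alpha-\bar\beta)-\kappa(\beta+\bar\beta)+\sigma,\qquad \bar\beta_v=\bar\beta(\bar\alpha-\beta)-\kappa(\beta+\bar\beta)+\sigma. \tag{8}$$

Subtracting the two Eqs. (7) gives

$$\alpha_v-\alpha\beta=\bar\alpha_u-\bar\alpha\bar\beta. \tag{9}$$

The function $\omega$ is an integral of the closed form

$$\Omega=(\rho/f)\left[(\alpha-\bar\beta)\,du+(\bar\alpha-\beta)\,dv\right].$$

The function $h$ is found from $(\ln|h|)_u=4\rho H$, where $H=(\alpha+\kappa)(\bar\beta+\kappa)-p\bar q/f$. Equations (5)–(8) give

$$(\rho H)_v=(\rho\bar H)_u=-W/4,\qquad W=|\alpha+\kappa|^2+|\beta+\kappa|^2-s-\sigma, \tag{10}$$

$$(\ln|h/f|)_u=4\rho\,(\alpha\bar\beta-p\bar q/f)-\kappa. \tag{11}$$

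For $B=\beta/f$ and $Q=q/f$ they give

$$B_u=-(3\kappa+2\bar\beta)B-\kappa\bar B+Q\bar Q,\qquad Q_u=-(2\kappa+\bar\beta)Q+pB. \tag{12}$$

As in [4], it is useful to introduce $\mu=\omega+\rho/f$. Then

$$d\mu=-2\rho(\bar B\,du+B\,dv), \tag{13}$$

and the metric and the self-dual Maxwell field are, the latter up to a constant factor,

$$ds^2=(h/f)\,du\,dv+(dt+\mu\,d\phi)\left[2\rho\,d\phi-f(dt+\mu\,d\phi)\right],$$

$$\mathcal F=d\Phi\wedge(dt+\mu\,d\phi)-2\rho Q\,dv\wedge d\phi.$$

Two facts follow. First, *if $B$ and $Q$ are analytic, case (a) holds.* Indeed, $\mu$ and $\mathcal F$ are then analytic. So is the right side of Eq. (11), because $\alpha\bar\beta=(f\alpha)\bar B$. The $(t,\phi)$ block of the metric has determinant $-\rho^2$.

Second, $\mathcal F_{ab}\mathcal F^{ab}$ is a constant multiple of $pq/h$, so the Einstein equations give

$$R_{ab}R^{ab}=\text{const}\cdot|pq/h|^2. \tag{14}$$

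**The factors of $f$**

Regard $u$ and $v$ as independent, and let $S$ be the ring of convergent power series in them. This ring has unique factorization. Fix a prime factor $\pi$ of $f$, of multiplicity $n$. The *order* of a quotient of series is the power of $\pi$ that it contains. "Regular" means of order $\ge0$, and $A\approx A'$ means that $A-A'$ has higher order than $A'$. The factor will be said to have

- type $+1$ if $\beta$ and $\bar\beta$ are regular;
- type $-1$ if $\alpha$ and $\bar\alpha$ are regular;
- type $0$ if $\alpha-\bar\beta$ and $\bar\alpha-\beta$ are regular.

By Eq. (5) the types exclude one another. The mirror exchanges $+1$ and $-1$. It will be shown that every factor has a type, and that all factors have the same one.

One balance of terms has to be excluded twice. Suppose that $\alpha\approx-\bar\beta$ and $\beta\approx-\bar\alpha$ have poles, and that $\partial_v$ lowers orders by less than multiplication by $\beta$ does. The $v$-derivatives in Eqs. (6)–(8) are then negligible, and one finds in turn

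$$s\approx\sigma\approx-2\alpha\beta,\qquad \frac qp\approx\frac{\bar p}{\bar q}\approx-\frac\beta\alpha,\qquad H\approx-3\alpha^2,\quad \bar H\approx-3\beta^2,\quad W\approx2\alpha\beta. \tag{15}$$

*Factors other than $u$ and $v$.* If $\pi$ divided $\pi_v$, it would be $\pi(u,0)$ times a unit, and hence $u$ times a unit. So $\pi_v$, and likewise $\pi_u$, has order zero. Each derivative therefore lowers a non-zero order by exactly one.

Let $k\ge1$ be least such that $\alpha-\bar\beta$ and $\beta-\bar\alpha$ are $O(\pi^{-k})$. Since $\Omega$ is closed,

$$\pi_v(\alpha-\bar\beta)+\pi_u(\beta-\bar\alpha)=O(\pi^{1-k}).$$

If $k\ge2$, Eq. (15) applies. Then $(\rho H)_v$ has order $-2k-1$ and $W$ has order $-2k$, contrary to Eq. (10). So $k=1$. Up to regular terms,

$$\alpha=x\frac{\pi_u}{\pi},\quad \bar\beta=y\frac{\pi_u}{\pi},\quad \bar\alpha=x\frac{\pi_v}{\pi},\quad \beta=y\frac{\pi_v}{\pi},\qquad x+y=n,$$

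where $x,y$ are regular and are taken modulo $\pi$.

By Eqs. (7) and (8), the coefficients of $\pi_u\pi_v/\pi^2$ in $s$ and $\sigma$ are $x(x-y-1)$ and $y(y-x-1)$. By Eq. (10), $H$ and $\bar H$ have at most simple poles. Hence $p\bar q/f$ and $\bar pq/f$ equal $xy\,\pi_u^2/\pi^2$ and $xy\,\pi_v^2/\pi^2$ up to simple poles. Their product is $s\sigma$, which gives

$$xy\,(x^2-xy+y^2-1)=0.$$

Suppose $xy\ne0$, and let $p,\bar q$ have orders $l-1,\ l'-1$, with $l,l'\ge1$. Divide Eqs. (6) by $p$ and $\bar q$, and use $q/p=\sigma f/(p\bar q)$ and $\bar p/\bar q=sf/(p\bar q)$. The simple poles give $l=2y-x$ and $l'=2x-y$. Thus $l^2+ll'+l'^2=3$, which forces $l=l'=1$ and $x=y=1$. The factor has type $0$, with $n=2$ and $W\approx4\pi_u\pi_v/\pi^2$.

Suppose $y=0$, which is type $+1$; the case $x=0$ is its mirror. If $n\ge2$, then $p\bar p$ has order $n-2$, while $q\bar p$ and $p\bar q$ have higher order. So $q$ has higher order than $p$, and $p_v=q_u$ forces $p$ to have order zero. The same holds for $\bar p$, and therefore $n=2$.

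Thus $B$ and $\bar B$ have at most double poles. Equations (12) and their conjugates now show successively that $Q,\bar Q$ have at most simple poles, that $B,\bar B$ have at most simple poles, that $Q,\bar Q$ are regular, and that $B,\bar B$ are regular.

*The factor $u$.* The factor $v$ is covered by conjugation, which preserves type. Now $\partial_v$ does not lower orders. A prime on a function will denote $d/dv$. Write $f=u^nf_0(v)+\cdots$. Since $f$ is real, $v$ also divides it, so $f_0(0)=0$. Therefore

$$(\bar\alpha+\beta)|_{u=0}=f_0'/f_0-2\kappa\quad\text{has a pole at }v=0. \tag{16}$$

Reality has a second consequence. Suppose that $\Phi\not\equiv0$ and that $u$ divides both $q$ and $\bar p$. Then $u$ divides $\Phi$ and $\bar\Phi$, and by conjugation so does $v$. Write $\Phi=u^l\varphi_1(v)+\cdots$ and $\bar\Phi=u^{l'}\varphi_2(v)+\cdots$. Then

$$q/p\approx uX,\quad \bar p/\bar q\approx uY,\qquad X=\frac{\varphi_1'}{l\varphi_1},\quad Y=\frac{\varphi_2'}{l'\varphi_2}, \tag{17}$$

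and $X,Y$ have simple poles at $v=0$ with positive residues. The argument now has four steps.

(i) *$\beta$ and $\bar\alpha$ are regular.* Otherwise $\beta\approx-\bar\alpha$ has order $-k<0$. As $\Omega$ is closed, $\alpha-\bar\beta$ has order at most $-k-1$, and Eq. (15) applies. The equation $(\rho\bar H)_u=-W/4$ gives $-\beta/\alpha\approx u/(12k\rho)$. So Eq. (17) holds with $X=1/(12k\rho)$, which has no pole. This is a contradiction.

(ii) *One of $s,\sigma$ has a pole; in particular $\Phi\not\equiv0$.* Up to regular terms, Eqs. (7) and (8) give

$$s=\bar\alpha(\alpha-\bar\beta)+\kappa\alpha,\qquad \sigma=-\beta(\alpha-\bar\beta)+\kappa\bar\beta. \tag{18}$$

If both were regular, their difference and Eq. (16) would make $\alpha-\bar\beta$ regular. Then $\alpha$ and $\bar\beta$ would be regular, contrary to Eq. (5).

(iii) *$u$ does not divide both $q$ and $\bar p$.* If it did, Eqs. (6) and (17) would give $\alpha=x/u$ and $\bar\beta=y/u$ up to regular terms, where $x(v)+y(v)=n$. They would also give $\beta=(l-x)X$ and $\bar\alpha=(l'-y)Y$ on $u=0$. Both $s$ and $\sigma$ have order $l+l'-n-1$, which must be $-1$ by (ii) and Eq. (18). So $x-l=l'-y=:\delta$.

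Inserting Eq. (18) into the identity $s\,q/p=\sigma\,\bar p/\bar q$ gives $xX=yY$. Hence $x=nY/(X+Y)$ is a power series with $x(0)>0$. The pole of Eq. (9) gives $\delta'=-2xX\delta$. The logarithmic derivative of a power series cannot have a negative residue, so $\delta=0$. This contradicts Eq. (16).

(iv) Passing to the mirror if necessary, let $\bar p$ have order zero. By Eq. (6), $\bar\beta$ is regular, so the type is $+1$ and $\alpha-n/u$ is regular. Equation (9) gives $\beta=O(u)$. Equation (18) gives $s\approx n(f_0'/f_0-\kappa)/u$. With Eq. (6), the outcome is

$$\beta=O(u),\qquad p\approx u^{n-1}p_0(v),\qquad q=O(u^n),\qquad p_0\,\bar p|_{u=0}=n(f_0'-\kappa f_0). \tag{19}$$

*All factors have the same type.* A closed form with poles only on $f=0$ can be written as

$$d\omega_0+\sum_\pi\lambda_\pi\,d\pi/\pi,\qquad \omega_0\in S[1/f],\quad \lambda_\pi\in\mathbb C. \tag{20}$$

This is a known result [9], and a proof is included in the Appendix. Apply it to $\Omega$. At a factor of type $\varepsilon$, Eq. (5) gives $\Omega+\varepsilon\,d(\rho/f)=O(\pi^{-n})$. Hence $\omega_0+\varepsilon\rho/f=O(\pi^{1-n})$. It follows that $f\omega_0\in S$ and that $\pi$ divides $f\omega_0+\varepsilon\rho$. Every $\pi$ vanishes at the origin, so

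$$\varepsilon=-(f\omega_0)(0)/\rho_0$$

for all factors at once.

**Folds**

Let the common type be $0$. All factors are double, so $f=\pm g^2$ with $g$ real, and $g\omega_0\in S$. Apply Eq. (20) to $d\ln|h|$, which has simple poles. Since $(\ln|h|)_{uv}=-W\approx-4\pi_u\pi_v/\pi^2$, all residues equal $4$. Thus $h=g^4\times$unit.

Let the *degree* of a quotient be the order of vanishing of its numerator at the origin, less that of its denominator. Equation (20) for $\Omega$ shows that $\alpha-\bar\beta$ has degree $\ge0$. So have $\alpha-g_u/g$ and $\beta-g_v/g$, by Eq. (5). Also $H$ has degree $\ge-1$. Up to terms of degree $\ge-1$, Eqs. (7), (8) and the definition of $H$ therefore give

$$s=\sigma=(\ln g)_{uv},\qquad p\bar q/f=(g_u/g)^2.$$

For the leading Taylor polynomial $G$ of $g$, the identity $s\sigma=|p\bar q/f|^2$ becomes

$$G_{uv}\,(GG_{uv}-2G_uG_v)=0.$$

So either $G$ or $1/G$ is harmonic. In the second case $1/G=\mathrm{Re}(cu^{-d/2})$ would have zeros, which is impossible. Hence $G=\mathrm{Re}(cu^{d/2})$.

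The leading terms of $|p|^2=fs$ and $|q|^2=f\sigma$ are now $\mp|G_u|^2$. Positivity forces $f=-g^2$. Moreover $|pq|\ge Cr^{d-2}$ and $g^2=O(r^d)$, so $|pq/h|\ge C'/g^2$ with $C'>0$. By Eq. (14), this is case (b).

**Singular rings**

Let the common type be $+1$, to which $-1$ reduces by the mirror. Then $\beta\in S$, and $B,Q$ can have poles only on $uv=0$. If $u$ does not divide $f$, case (a) holds. Otherwise let $n$ be its multiplicity. Equation (19) and its conjugate give

$$p\in u^{n-1}S,\qquad \bar\beta\in vS,\qquad \bar Q\in u^{-n}S,\qquad \bar B\in u^{-n}v^{1-n}S. \tag{21}$$

The residue $N$ of Eq. (11) at $u=0$ is independent of $v$, because $d\ln|h/f|$ is closed. Thus

$$N=4\rho\,(n\bar\beta-up\bar Q)\big|_{u=0}=-4\rho_0\,(up\bar Q)(0). \tag{22}$$

Let $j\le n$ be the larger of the orders of the poles of $\bar B$ and $\bar Q$ at $u=0$. By Eq. (13), $(\rho B)_u=(\rho\bar B)_v$, so a pole of $B$ there has order at most $j-1$. If $j=0$, then $B,Q\in S$ and case (a) holds. Assume from now on that $j\ge1$.

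*The linear system.* Take a complex parameter $w\ne0,-2\rho_0$, and put $\tilde w=w+2\rho_0$. Consider the following equations for $(\xi,\zeta,\psi)$:

$$\xi_u=\tau-2\rho\bar B\zeta,\quad \zeta_u=\frac{f\tau}{2\rho},\quad \psi_u=p\xi,\qquad \tau:=\frac{2\rho\left[(\bar\beta+\kappa)\xi-2\rho\bar B\zeta-\bar Q\psi\right]}{w-u}, \tag{23}$$

$$\xi_v=-2\rho B\zeta,\quad \zeta_v=\frac{f(\bar\alpha+\kappa)\xi-\bar p\psi-\zeta/2}{\tilde w+v},\quad \psi_v=q\xi-2\rho Q\zeta. \tag{24}$$

This is a linear problem of the kind introduced by Neugebauer and Kramer [10]. Its compatibility is verified in the Appendix.

Try to solve Eqs. (23) by formal series

$$\tau=\sum_{k\ge0}\tau_ku^{k-j},\quad \xi=\sum_{k\ge0}\xi_ku^{k-j+1},\quad \zeta=\sum_{k\ge0}\zeta_ku^k,\quad \psi=\sum_{k\ge0}\psi_ku^k,$$

whose coefficients are Laurent series in $v$. Given $\zeta_0,\psi_0$, the equations determine $\tau_0,\xi_0,\zeta_1,\psi_1,\tau_1,\ldots$ in turn. The one exception is the equation for $\xi_{j-1}$, which reads $0\cdot\xi_{j-1}=\ell$. Here

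$$\ell=\ell_1(v,w)\,\zeta_0+\ell_2(v,w)\,\psi_0$$

is the coefficient of $u^{-1}$ in $\tau-2\rho\bar B\zeta$. The choice $\zeta_0=\psi_0=0$, $\xi_{j-1}=1$ gives a solution $V^0$ with $\xi=1+O(u)$, $\zeta=O(u^{n+1})$ and $\psi=O(u^n)$. General data give a solution $V+\ell\,V^0\ln u$, where $V$ is a series of the above form.

As polynomials in $1/w$, the coefficients $\zeta_k,\psi_k$ have degree at most $k$, and $\tau_k,\xi_k$ have degree at most $k+1$. Let $\hat\tau_k$ be the coefficient of $w^{-k-1}$ in $\tau_k$. For $1\le k<j$ it receives contributions only from $\tau_{k-1},\xi_{k-1},\zeta_k,\psi_k$. In that order, with all functions evaluated on $u=0$, these give

$$\hat\tau_k=\left[1+\frac{2\rho\bar\beta+\frac12}{k-j}-\frac{2\rho\bar\beta}{k}-\frac{2\rho\,up\bar Q}{k(k-j)}\right]\hat\tau_{k-1}=\frac{N-k(2j-2k-1)}{2k(k-j)}\,\hat\tau_{k-1}.$$

When $j<n$, the quantities $\bar\beta$, $up\bar Q$ and $N$ all vanish here. The coefficient of $w^{-j}$ in $\ell$ is therefore a non-zero constant times

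$$\rho\left[2\rho\,u^j\bar B\,\zeta_0+u^j\bar Q\,\psi_0\right]_{u=0}\ \prod_{k=1}^{j-1}\left[N-k(2j-2k-1)\right]. \tag{25}$$

It will now be shown that $\ell$ vanishes identically.

*Transport of $\ell$.* Let $D$ be $\partial_v$ minus the coefficient matrix of Eqs. (24). By compatibility it maps solutions of Eqs. (23) to solutions. It preserves the form of the series, and sends the data $(\zeta_0,\psi_0)$ to

$$\left(\zeta_0'+\frac{\bar p\psi_0+\zeta_0/2}{\tilde w+v},\ \ \psi_0'+2\rho Q\zeta_0\right).$$

The solution $DV^0$ has zero data and $\xi=O(u)$, so it vanishes. Applying $D$ to $V+\ell V^0\ln u$ then shows that the new data have obstruction $\ell'$. In terms of $\chi=\ell_1/(\tilde w+v)$ this says

$$\ell_2'=\bar p\,\chi,\qquad (\tilde w+v)\chi'+\tfrac12\chi=2\rho Q\,\ell_2\qquad(u=0). \tag{26}$$

*The value of $\ell_2$ at $v=0$.* Take $\zeta_0=0$ and $\psi_0=1$. By Eq. (21), the recursion produces power series in $v$, with every $\zeta_k$ divisible by $v^n$. So $\ell_2$ is a power series. Its value $\ell_2(0,w)$ is the obstruction to solving

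$$\psi_u=p\,\xi,\qquad (w-u)\xi_u-\tfrac12\xi=-2\rho\bar Q\psi\qquad(v=0) \tag{27}$$

with $\xi$ a Laurent series and $\psi$ a power series with $\psi(0)\ne0$. (The second equation itself limits the pole of $\xi$ to order $j-1$.)

The conjugate of Eq. (26) is Eq. (27) with parameter $-\bar w-2\rho_0$. Thus $\ell_2(0,w)\ne0$ implies $\ell_2(0,-\bar w-2\rho_0)=0$. Since $\ell_2(0,w)$ is a polynomial in $1/w$, it must vanish identically.

If $N\neq0$, Eqs. (21) and (22) show that $u^{1-n}p$ and $u^n\bar Q$ are units, so $j=n$. Equation (25) at $v=0$ then forces the product to vanish, and $N>0$. In all cases, therefore, $N\ge0$.

*Vanishing of $\ell$.* Let $\bar p(0,v)$ have order $b-1\ge n-1$ at $v=0$. Consider any solution of Eq. (26) with $\ell_2(0)=0$ and with $\chi\not\equiv0$ of order $l$. By the first equation, $l+b\ge1$. With Eq. (22),

$$2\rho Q\,\ell_2=\left[-\frac{N}{2(l+b)}+O(v)\right]\chi.$$

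For $\tilde w\ne0$, the second equation then excludes $l<0$. So our $\chi$ has no pole at $v=0$.

By Eq. (26), $w^j\chi$ and $w^j\ell_2$ are polynomials in $\tilde w$. If they were not both zero, the coefficient of the lowest power of $\tilde w$ in the pair would solve Eq. (26) with $\tilde w=0$. It would have $\ell_2(0)=0$ and $\chi$ of some order $l\ge0$. The leading terms would give

$$N=-(2l+1)(l+b)<0,$$

which is impossible. Hence $\ell=0$.

The first bracket in Eq. (25) is not identically zero, by the definition of $j$. So $N=k(2j-2k-1)>0$ for some $1\le k<j$. As noted above, $j=n$, and $u^{1-n}p$ and $u^n\bar Q$ are units. Equation (19) now gives $\Phi=u^nU$ and $f=(uv)^nF$ with $F(0)=|U(0)|^2\neq0$. Equations (11) and (22) give the rest of Eqs. (3) and (4). Finally, $|pq/h|=|pQ|\,|f/h|$ is comparable to $r^{-2N-1}$. This is case (c).

The criterion in the Theorem follows. In case (a) it was shown that $f$ divides $q$, or $p$ in the mirror case. In cases (b) and (c), both $p$ and $q$ vanish at the origin to order less than $d$.

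**Existence of the singular solutions**

Folds come from a form of Bonnor's transformation [11]. If $g+ib$ is a vacuum Ernst potential, substitution shows that $E=-g^2-b^2$, $\Phi=b$ solves Eqs. (2) with $f=-g^2$. At an off-axis point of the outer Kerr ergosurface, $g=0$ and $|\nabla b|=|\nabla g|\ne0$. The criterion for (a) fails there, so the point is a fold.

Rings will be produced by alternating two familiar transformations, the device that underlies the Geroch-Kinnersley group [8, 12]. The first is the *inversion* $(E,\Phi)\to(1/E,\Phi/E)$. It preserves $h$, and replaces $f,\alpha,\beta$ by $f/|E|^2$, $\alpha-E_u/E$, $\beta-E_v/E$.

The second is the *exchange* of $t$ and $\phi$. With $\nu=\mu-2\rho/f$, it is given by

$$f^*=f\mu\nu,\quad p^*=\nu\bar q,\quad q^*=\mu\bar p,\quad \alpha^*=\bar\beta\nu/\mu,\quad \beta^*=\bar\alpha\mu/\nu. \tag{28}$$

Since $\mu_u/\mu=\alpha^*-\bar\beta$ and $\nu_u/\nu=\bar\beta^*-\alpha$, Eqs. (5)–(8) are preserved. So is $h/f$, by Eq. (11). Note also that Eqs. (12) and (13) give

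$$\mu_{uv}=-\kappa\mu_u-(\kappa+2\bar\beta)\mu_v-2\rho Q\bar Q. \tag{29}$$

Say that a solution has *form $(n,N)$* if Eq. (3) holds with units $F,U$ and real $N$, and if $\beta\in S$. Here $n$ may be any non-zero integer. For such a solution $\alpha-n/u\in S$. Equation (7) then gives $F(0)=|U(0)|^2$, Eq. (9) gives $\beta\in uS$, and Eq. (11) gives $N=-4n\rho_0U_v(0)/U(0)$.

*The exchange takes $(-l,N)$ to $(l+1,N)$ when $l\ge1$ and $N>0$.* Here $B\in u^{l+1}v^lS$ and $Q=v^l\times$unit. Choose $\mu(0)=0$. Equations (13) and (29) give $\mu=(uv)^{l+1}\times$unit, and so $\nu=(uv)^l\times$unit. Then Eq. (28) gives $f^*=(uv)^{l+1}\times$unit, $p^*=u^l\times$unit, $q^*\in u^{l+1}S$ and $\beta^*\in S$. The new potentials are analytic and have the required form.

*The inversion, followed by the mirror, takes $(n,N)$ to $(-n-1,\,N+2n+1)$ when $n\ge1$ and $N\ge0$.* Indeed, $E_u$ vanishes on $v=0$, and

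$$E_v=2(uv)^n\left[F(\beta+\kappa)-\bar UU_v\right].$$

The bracket equals $\kappa|U|^2(1+N/n)\ne0$ at the origin. Hence $E=u^nv^{n+1}\times$unit, and the assertion follows from the formulas for the inversion.

The two steps together take $(n,N)$ to $(n+2,N+2n+1)$. When $N=k(2n-2k-1)$, this is

$$(n,k)\to(n+2,k+1).$$

It remains to supply starting solutions with $k=n-1\ge1$ and with $k=0$, $n\ge1$.

These come from the classical analytic Goursat problem at a point where $f\neq0$. One may prescribe $E$ and $\Phi$ on $u=0$ and $v=0$, with conjugate data for $\bar E,\bar\Phi$. There is a unique analytic solution, and uniqueness makes $\bar E,\bar\Phi$ the conjugates of $E,\Phi$.

The following remark is also needed. Let $Y_{uv}=c_1Y_u+c_2Y_v+u^{l-1}c_3$ with $Y,c_i\in S$. If $Y=0$ on $u=0$ and $Y=O(u^l)$ on $v=0$, then $u^l$ divides $Y$. Otherwise the leading coefficient in $u$ would solve a homogeneous linear equation in $v$ with zero initial value. The same holds with $u$ and $v$ exchanged.

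For $k=n-1$, take $\Phi\equiv1$, $E(u,0)=u^k$ and $E(0,v)=0$. By the remark, $E=u^k\times$unit. The inversion gives a solution of form $(-k,k)$, and the exchange gives one of form $(k+1,k)$, as required.

For $k=0$, take $E=\rho/\rho_0$ on both lines, $\Phi(u,0)=0$ and $\Phi(0,v)=v^n$. Then $\Phi=v^n\times$unit, and $\bar\beta=0$ on $v=0$. So $\mu$ can be taken to vanish on both lines, and the remark applied to Eq. (29) gives $\mu=(uv)^n\times$unit. Since $f$ and $\nu$ are units, Eq. (28) gives a solution of form $(n,0)$.

Every pair $1\le k\le n-1$ is reached from one of these. The resulting solution has $N>0$, and so is singular by Eq. (14). This completes the proof of the Theorem.

**Summary**

In vacuum, an analytic Ernst potential never conceals a singularity on the infinite red-shift surface off the axis. An electromagnetic field allows exactly two exceptions. One is the fold, with the Killing vector space-like on all sides. The other is the isolated ring, with the Killing vector time-like all around it and with exponents restricted to the discrete list (4). The simplest ring has $f\sim r^4$ and $g_{\rho\rho}\sim r^2$. In neither case does $f$ change sign, so the separation seen in the Kerr-Newman solution reflects a general property of the field equations.

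The results are local, and the examples are not claimed to be asymptotically flat. For potentials that are merely smooth, one borderline case, described in the Appendix, is classified only at the level of Taylor series.

**Appendix**

*Proof of Eq. (20).* Choose linear coordinates $x,y$ in which the factors $\pi$ are, up to units, Weierstrass polynomials in $y$. By Weierstrass division, each coefficient of the form is uniquely an element of $S$ plus a proper rational function of $y$, over the field of Laurent series in $x$. Partial fractions write the $dy$ coefficient as

$$\partial_y\omega_0+\sum_i\lambda_i/(y-y_i),$$

where $\omega_0\in S[1/(xf)]$ and the $y_i$ are the roots of the factors.

The form is closed, so the $x$-derivative of this expression is a $y$-derivative and has no residues. The $\lambda_i$ are therefore constants. By Galois invariance they agree for roots of the same $\pi$.

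After subtracting $d\omega_0+\sum\lambda_\pi d\pi/\pi$, what remains is $c(x)\,dx$. This can be absorbed in $d\omega_0$, except for a term $\lambda\,dx/x$. A pole of $\omega_0$ on $x=0$ would give $d\omega_0$ at least a double pole there. The original form has no pole on $x=0$, so $\omega_0$ has none and $\lambda=0$.

*Compatibility of Eqs. (23) and (24).* Put $\eta=\xi-2\rho\zeta/f$. The equations give

$$\xi_v=-\beta(\xi-\eta),\quad \eta_u=\alpha(\xi-\eta),\quad f\xi_u=2\rho(\zeta_u-\bar\beta\zeta),\quad f\eta_v=-2\rho(\zeta_v-\bar\alpha\zeta).$$

Since $\psi_u=p\xi$ and $\psi_v=q\eta$, both mixed derivatives of $\psi$ equal $\alpha q\xi+\beta p\eta$.

Next put $T_1=f(\bar\beta+\kappa)$ and $T_2=f(\bar\alpha+\kappa)$. By Eqs. (5), (7) and (8),

$$\partial_vT_1-q\bar q=\partial_uT_2-p\bar p=\bar\alpha T_1+\bar\beta T_2.$$

The equations for $\zeta$ read

$$(w-u)\zeta_u=T_1\eta-\bar q\psi+\zeta/2,\qquad (\tilde w+v)\zeta_v=T_2\xi-\bar p\psi-\zeta/2.$$

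Apply $\partial_v-\bar\alpha$ to the first right side and $\partial_u-\bar\beta$ to the second. Using $\tilde w+v=w-u+2\rho$, one obtains $(w-u)\bar\beta\zeta_v$ and $(\tilde w+v)\bar\alpha\zeta_u$. So both mixed derivatives of $\zeta$ equal $\bar\alpha\zeta_u+\bar\beta\zeta_v$.

The two mixed derivatives of $\xi$ are then $-2\rho B\zeta_u-(2\rho\bar B)_v\zeta$ and $-2\rho B\zeta_u-(2\rho B)_u\zeta$. They agree by Eq. (13).

*Smooth potentials.* The classification used only algebraic properties of $S$ that formal power series share. It therefore applies to the Taylor series of any smooth solution at a zero of $f$ of finite order. *If the leading Taylor polynomial of $f$ has no repeated real linear factor, it holds for the solution itself, with "smooth" in place of "analytic".*

Under this hypothesis the series is not a fold. If it is a ring, the conclusions of (c) carry over, because a flat function (one with zero Taylor series) remains smooth and flat when divided by powers of $u$ and $v$.

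Otherwise the series is regular, say of type $+1$. The smooth functions $q$ and $f\beta$ then have Taylor series divisible by those of $f$ and $f^2$. The hypothesis gives

$$|f|+r|\nabla f|\ge Cr^d,\qquad C>0. \tag{30}$$

Thus all other nearby zeros of $f$ are simple, and their Taylor series are regular, of type $\pm1$. Type $-1$ would give $f\alpha=0$ at such a zero, and hence $f_u=f\bar\beta=O(r^{2d})$, contrary to Eq. (30). So $q$ vanishes on the curves $f=0$, and $f\beta$ vanishes there to second order. It follows that $Q$ and $B$ are smooth away from the origin.

By Borel's lemma, choose smooth functions having the formal series of $Q$ and $B$, and subtract them from $Q$ and $B$. The differences are flat functions divided by $f$ and $f^2$. On discs of radius a small multiple of $r$, Eq. (30) shows that such a division costs only finitely many derivatives and powers of $r$. The differences are therefore flat, $Q$ and $B$ are smooth, and case (a) holds.

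This contains the regularity theorems of [4] and [5]. There $|\Phi|^2=o(r^d)$, which excludes (b) and (c) for the Taylor series. Up to the mirror, $E_v=O(r^d)$, so $f$ has leading polynomial $\mathrm{Re}(cu^d)$, whose factors are simple.
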